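\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{Comodernistic Lattices with and without EL-Shellings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that comodernistic lattices need not be EL-shellable. This answers a question of Schweig and Woodroofe and disproves a theorem of Li. There are graded, relatively complemented counterexamples in every rank $n\geq 4$, and there are no counterexamples of smaller height. In each rank $n\geq 4$ it is NP-complete to decide which graded comodernistic lattices are EL-shellable, and the answer can depend on whether the labels are totally ordered. We also give a coherence condition under which a comodernistic lattice of height $n$ has an EL-labeling by $1,\dots,n$, and we verify it for order congruence lattices and other families.
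\end{abstract}

\maketitle

\section{Introduction}

A finite lattice is comodernistic if each of its intervals has a left-modular coatom. Schweig and Woodroofe introduced this class in \cite{SW}. It contains the left-modular lattices, the lower semimodular lattices, the subgroup lattices of solvable groups and the order congruence lattices. They proved that every comodernistic lattice is CL-shellable, and asked whether it also has an EL-labeling, which for them has integer labels. Li \cite[Theorem 1.2]{Li} stated that an EL-labeling always exists if the labels may lie in a poset.

In this paper we show that the answer is no, whatever labels are allowed. Example \ref{ex:small} is a counterexample with $26$ elements that can be checked by hand. The argument in \cite[Section 4]{Li} attaches to each element $y$ a chain built from one lower cover of $y$, and later assumes that this chain is compatible with every lower cover of $y$. Such compatibility cannot always be arranged. We begin with what is true when it can.

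A \emph{coherent selection} on a lattice $L$ assigns to each pair $x<y$ a left-modular coatom $\mu(x,y)$ of $[x,y]$, in such a way that
\[
\mu(x',y)=\mu(x,y)\qquad\text{whenever } x\leq x'\leq \mu(x,y).
\]
We call $L$ \emph{coherent} if it has a coherent selection.

\begin{theorem}\label{thm:coherent}
For a lattice $L$ of height $n$, the following are equivalent.
\begin{enumerate}
\item $L$ is coherent.
\item $L$ has an EL-labeling with labels in $\{1,\dots,n\}$ in which all maximal chains of any given interval have the same largest label.
\end{enumerate}
\end{theorem}

If $L$ is graded, fewer than $n$ labels are impossible. The theorem is an analogue of McNamara's result \cite{McN} that a graded lattice is supersolvable exactly when it has an EL-labeling in which every maximal chain is labeled by a permutation of $1,\dots,n$.

Our main result determines the heights in which Li's statement holds.

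\begin{theorem}\label{thm:main}
Every comodernistic lattice of height at most $3$ has an EL-labeling with integer labels. For every $n\geq 4$ there is a graded, relatively complemented, comodernistic lattice of rank $n$ that has no EL-labeling with labels in any poset, and whose dual is not CL-shellable.
\end{theorem}

So the theorem of Schweig and Woodroofe extends neither to EL-labelings nor to the dual lattices. CL-shellable posets with no EL-labeling were first found by Li \cite{Li2}, whose graded example has rank $5$. Our lattices are not even EC-shellable in the sense of Kozlov \cite{Koz}. Since CL-shellable posets are CC-shellable, they are graded posets that are CC-shellable but not EC-shellable, a case marked as open in \cite[Figure 1]{LS}.

One might next hope for a criterion that picks out the EL-shellable comodernistic lattices. Unless $\mathrm{P}=\mathrm{NP}$, no such criterion can be tested efficiently.

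\begin{theorem}\label{thm:np}
Fix $n\geq 4$. It is NP-complete to decide whether a graded comodernistic lattice of rank $n$ is EL-shellable. This holds both for integer labels and for labels in an arbitrary poset.
\end{theorem}

Goaoc, Pat\'ak, Pat\'akov\'a, Tancer and Wagner \cite{GPPTW} proved that it is NP-hard to decide CL-shellability of posets. In Theorem \ref{thm:np} every instance is CL-shellable. The two versions of the problem are different, and as far as we know the following is the first example separating them.

\begin{theorem}\label{thm:labels}
There is a graded comodernistic lattice of rank $4$ that has an EL-labeling with labels in a poset, but none with labels in a totally ordered set.
\end{theorem}

Section 2 contains definitions and three lemmas, and Sections 3--6 prove the four theorems in order. In Section 7 we show that the four families named above are coherent. The case of order congruence lattices is of particular interest, because the explicit labeling proposed for them in \cite[Section 5]{Li} also fails.

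\section{Preliminaries}

All posets are finite. The \emph{height} of a poset is the length of its longest chain. An \emph{edge} is a cover relation $x\lessdot y$, and an \emph{edge-labeling} $\lambda$ maps the edges to a poset of labels. A saturated chain is \emph{increasing} if its labels increase strictly from bottom to top. We call $\lambda$ an \emph{EL-labeling} if every interval has exactly one increasing maximal chain, and this chain lexicographically precedes the other maximal chains of the interval \cite{Bj80,BW96}. A \emph{CL-labeling} is defined in the same way, except that the label of $x\lessdot y$ may depend on a \emph{root}, that is, a maximal chain of $[\hat0,x]$ \cite{BW83,BW96}.

The labelings we construct satisfy the following condition on every interval $[x,y]$ with $x<y$ (compare \cite[Proposition 2.5]{Bj80}).
\begin{enumerate}
\item[(E)] There is exactly one increasing maximal chain. If it begins with $x\lessdot a$, then $\lambda(x,a)<\lambda(x,b)$ for every other atom $b$ of $[x,y]$.
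\end{enumerate}
Such a labeling is an EL-labeling: compare the increasing chain with any other chain at the element where they first diverge.

Some authors, including Li, use weakly increasing chains. If $\lambda$ satisfies (E), then so does the labeling by lexicographically ordered pairs $(\lambda(x,y),-\operatorname{height}[\hat0,x])$. It has the same increasing chains and never repeats a label on consecutive edges, so it is an EL-labeling in both conventions. Our nonexistence proofs also work in both conventions. Hence Theorems \ref{thm:main}--\ref{thm:labels} do not depend on the convention.

Most of our obstructions do not involve labels at all. The next notion is essentially the triple assignment of Ehrenborg and Readdy \cite{ER}.

\begin{definition}
An \emph{ascent system} on a poset is a set of triples $x\lessdot y\lessdot z$, called \emph{ascents}, such that every interval has exactly one \emph{ascending} maximal chain, meaning one in which all consecutive triples are ascents.
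\end{definition}

An EL-labeling of a poset or of its dual gives an ascent system. So does an EC-labeling, through its topological ascents (see \cite{LS}). Ascent systems restrict to intervals, and a three-element interval is always an ascent.

An element $m$ of a lattice is \emph{left-modular} if $(x\vee m)\wedge y=x\vee(m\wedge y)$ for all $x<y$. For coatoms we use the following test.

\begin{lemma}[{\cite[Lemma 2.12]{SW}}]\label{lem:coatom}
A coatom $m$ of a lattice is left-modular if and only if $m\wedge y\lessdot y$ for all $y\nleq m$.
\end{lemma}

In particular, every coatom of a lattice of height at most $2$ is left-modular.

\begin{lemma}\label{lem:extend}
Let $c$ be a coatom of an edge-labeled interval $[x,y]$, and let $k$ be a label. Suppose that all edges of $[x,y]$ have label at most $k$, that the edges of $[x,c]$ have label less than $k$, and that the edges $u\lessdot v$ with $u\leq c$ and $v\nleq c$ have label $k$. Then every maximal chain of $[x,y]$ has largest label $k$. If $x=c$ or $[x,c]$ satisfies \textup{(E)}, then $[x,y]$ satisfies \textup{(E)}.
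\end{lemma}

\begin{proof}
Every maximal chain has an edge leaving $[x,c]$, and that edge has label $k$. In an increasing chain it must be the last edge, so it is $c\lessdot y$. Thus the increasing maximal chains of $[x,y]$ are those of $[x,c]$ followed by $c\lessdot y$. The condition on atoms is inherited from $[x,c]$, since $\lambda(x,b)=k$ for each atom $b\nleq c$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $m$ be a left-modular coatom of a lattice $L$, and let $F=L\setminus[\hat0,m]$.
\begin{enumerate}
\item If $[\hat0,m]$ and all intervals of $F$ are comodernistic, then so is $L$.
\item If $[\hat0,m]$ and $F$ have labelings satisfying \textup{(E)}, then so does $L$. If both labelings use integers, then so can the labeling of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
An interval $[x,y]$ that lies in neither $[\hat0,m]$ nor $F$ has $x\leq m$ and $y\nleq m$. By Lemma \ref{lem:coatom}, $c=m\wedge y$ is a coatom of $[x,y]$. If $z\in[x,y]$ and $z\nleq c$, then $z\wedge c=z\wedge m\lessdot z$. So $c$ is left-modular in $[x,y]$, which proves (1). For (2), keep the two labelings, give every edge from $[\hat0,m]$ to $F$ one new label larger than all others, and apply Lemma \ref{lem:extend}.
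\end{proof}

The lemma applies to $L\times\{0,1\}$ with $m=(\hat1,0)$. Hence taking the product with a two-element chain preserves comodernism and the existence of a labeling satisfying (E).

\section{Proof of Theorem \ref{thm:coherent}}

Let $\mu$ be a coherent selection. For $x\in L$ put $m_0(x)=\hat1$, and put $m_{i+1}(x)=\mu(x,m_i(x))$ as long as $m_i(x)\neq x$. This is a maximal chain of $[x,\hat1]$, read from the top. Coherence and induction on $j$ give
\begin{equation}\label{eq:agree}
x\leq u\leq m_i(x)\quad\Longrightarrow\quad m_j(u)=m_j(x)\ \text{ for all } j\leq i.
\end{equation}
For $x<y$ let $d(x,y)$ be the largest $i$ with $y\leq m_i(x)$, so that $0\leq d(x,y)\leq n-1$. Label each edge by
\[
\lambda(x,y)=n-d(x,y).
\]
This is the rule by which atoms are labeled in \cite{SW,Li}, with positions counted from the top.

Fix $x<y$, and put $i=d(x,y)$, $k=n-i$ and $c=y\wedge m_{i+1}(x)$. Lemma \ref{lem:coatom}, applied in $[x,m_i(x)]$, shows that $c\lessdot y$. Let $u\lessdot v$ be an edge of $[x,y]$. By \eqref{eq:agree} we have $m_i(u)=m_i(x)\geq v$, so $\lambda(u,v)\leq k$. If $u\leq c$, then also $m_{i+1}(u)=m_{i+1}(x)$. In that case $\lambda(u,v)<k$ when $v\leq c$, and $\lambda(u,v)=k$ when $v\nleq c$. Lemma \ref{lem:extend} and induction on the size of $[x,y]$ now give (E) and statement (2).

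Conversely, let $\lambda$ be as in (2). Write $k(x,y)$ for the common largest label of the maximal chains of $[x,y]$, with $k(x,x)=0$. For $x<y$ let $\mu(x,y)$ be the coatom on the increasing chain of $[x,y]$. We claim that
\begin{equation}\label{eq:ideal}
[x,\mu(x,y)]=\{z\in[x,y]: k(x,z)<k(x,y)\}.
\end{equation}
Put $k=k(x,y)$. The increasing chain shows that $k(x,\mu(x,y))<k$, which gives one inclusion. For the other, let $z$ be maximal in the set on the right, and let $z\lessdot z'$ be the first edge of the increasing chain of $[z,y]$. Then $k(x,z')=k$, so $\lambda(z,z')=k$. No label in $[x,y]$ exceeds $k$, so $z'=y$. The increasing chain of $[x,z]$ followed by $z\lessdot y$ is increasing. Hence $z=\mu(x,y)$, and the claim follows.

Suppose $z\in[x,y]$ and $z\nleq\mu(x,y)$. Then $k(x,z)=k$, and \eqref{eq:ideal} for $[x,z]$ and $[x,y]$ gives $z\wedge\mu(x,y)=\mu(x,z)\lessdot z$. So $\mu(x,y)$ is left-modular in $[x,y]$. Finally, suppose $x\leq x'\leq\mu(x,y)$. The increasing chain of $[x',\mu(x,y)]$ has labels less than $k$, so it remains increasing when extended to $y$. Hence $\mu(x',y)=\mu(x,y)$. \qed

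\section{Proof of Theorem \ref{thm:main}}

Let $L$ be comodernistic of height at most $3$, with left-modular coatom $m$. For $x\leq m$ put $\mu(x,\hat1)=m$, which is left-modular in $[x,\hat1]$ by Lemma \ref{lem:coatom}. Every other interval $[x,y]$ has height at most $2$, and we let $\mu(x,y)$ be any of its coatoms. For such an interval, $x\leq x'\leq\mu(x,y)$ forces $x'=x$ or $x'=\mu(x,y)$. So the selection is coherent, and by Section 3, $L$ has an integer labeling satisfying (E).

Before treating rank $4$ we give a small counterexample. The idea of forcing opposite choices above one element by means of pentagons comes from \cite{Li2}.

\begin{example}\label{ex:small}
Let $M$ be the distributive lattice $\{1,2,3,4\}^2$, and write $ij$ for $(i,j)$. Let $F\subset M$ be the ten-element subposet consisting of the two chains
\[
21\lessdot31\lessdot41\lessdot42\lessdot44,\qquad 12\lessdot13\lessdot14\lessdot24\lessdot44,
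\]
and the element $22$, which covers $21$ and $12$ and is covered by $42$ and $24$. Put
\[
L_0=(M\times\{0\})\cup(F\times\{1\})\subset M\times\{0,1\}.
\]
The set $F\cup\{11\}$ is closed under meets in $M$, so $L_0$ is a lattice. Its meets are componentwise, except that $(11,1)$ is replaced by $(11,0)$. The coatom $m=(44,0)$ is left-modular, because $m\wedge(u,1)=(u,0)\lessdot(u,1)$.

The interval $[21,44]$ of $F$ has the left-modular coatom $42$, since $24\wedge42=22\lessdot24$. Its proper subintervals are chains, a square and a pentagon, all of which are comodernistic. The same holds for $[12,44]$ by symmetry. So $L_0$ is comodernistic by Lemma \ref{lem:glue}.

Suppose that $L_0$, and hence $F$, has an ascent system. By symmetry we may assume that the ascent in $[22,44]$ is $22\lessdot24\lessdot44$. In $F$, each of the intervals $[21,24]$, $[21,41]$, $[31,42]$ and $[41,44]$ has three elements. Therefore
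\[
21\lessdot22\lessdot24\lessdot44\qquad\text{and}\qquad21\lessdot31\lessdot41\lessdot42\lessdot44
\]
are both ascending, a contradiction. So $L_0$ is not EL-shellable.
\end{example}

All our graded examples come from one construction.

\begin{definition}
A \emph{configuration} $\mathcal C$ is a finite set $V$ of \emph{points} with two families of subsets, the \emph{lines} and the \emph{planes}, satisfying the following.
\begin{enumerate}
\item[(C1)] Each line has at least two points, and two distinct lines share at most one point.
\item[(C2)] A line that shares two points with a plane lies in that plane. Two distinct planes that share two points intersect in a line.
\item[(C3)] If $X$ is a plane or $X=V$, then $X$ contains at least two lines and has an \emph{apex}, that is, a point collinear with every other point of $X$.
\end{enumerate}
\end{definition}

If only the apex of $V$ is missing, we can supply it by \emph{coning}: add a new point $o$ and the lines $\{o,v\}$ for $v\in V$.

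Let $\mathcal S$ consist of the empty set, the singletons and the lines, and let $\ast$ be a new symbol. Define
\[
L(\mathcal C)=\mathcal S\cup\{\text{planes}\}\cup\{A\cup\{\ast\}:A\in\mathcal S\}\cup\{V\cup\{\ast\}\},
\]
ordered by \emph{reverse} inclusion. Thus $\hat1=\emptyset$. We write $v$ for $\{v\}$.

\begin{lemma}\label{lem:config}
$L(\mathcal C)$ is a graded comodernistic lattice of rank $4$. The coatom $m=\{\ast\}$ is left-modular, and $F=L(\mathcal C)\setminus[\hat0,m]$ consists of $\mathcal S$ and the planes.
\end{lemma}

\begin{proof}
By (C1) and (C2) the family is closed under intersection. It contains $V\cup\{\ast\}$, so it is a lattice, and the meet of two members is the smallest member containing both. By (C3), each point of a plane lies on a line of that plane, and each point of $V$ lies on a line. It follows that the lattice is graded. Its atoms are the planes and the sets $e\cup\{\ast\}$ for lines $e$. The lines and the sets $\{v,\ast\}$ have rank $2$, and the coatoms are the points and $m$.

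We have $m\wedge A=A\cup\{\ast\}\lessdot A$ for $A\in\mathcal S$, and $m\wedge X=\hat0\lessdot X$ for a plane $X$. So $m$ is left-modular.

In $[X,\hat1]$, an apex $a$ of $X$ is a left-modular coatom. Indeed, its meet with another point is a line, and its meet with a line not containing $a$ is $X$. In the same way an apex of $V$ gives a left-modular coatom of $[\hat0,m]$. All other intervals of $F$ and of $[\hat0,m]$ have height at most $2$. Now apply Lemma \ref{lem:glue}.
\end{proof}

An \emph{orientation} of $\mathcal C$ chooses a \emph{head} $h(e)\in e$ for each line $e$. If $e=\{u,v\}$ has head $v$, we call $u$ its \emph{tail} and write $u\to v$. A \emph{sink} of a plane $X$ is a point $v\in X$ that is the head of every line of $X$ through $v$.

\begin{lemma}\label{lem:sink}
Given an ascent system on $L(\mathcal C)$, orient $\mathcal C$ so that each triple $e\lessdot h(e)\lessdot\hat1$ is an ascent. Then every sink of a plane $X$ lies on the ascending chain of $[X,\hat1]$. In particular, each plane has at most one sink. An orientation with at most one sink in each plane also exists if the dual of $L(\mathcal C)$ is CL-shellable.
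\end{lemma}

\begin{proof}
Let $v$ be a sink of $X$, and let $X\lessdot e\lessdot v$ be the ascent in $[X,v]$. Then $h(e)=v$, so $X\lessdot e\lessdot v\lessdot\hat1$ is ascending.

For a CL-labeling of the dual, chains and roots start at $\hat1$. Let $h(e)$ be the point on the increasing chain from $\hat1$ to $e$. If $v$ is a sink of $X$, take the increasing chain $v,e,X$ with root $\hat1,v$. Since $h(e)=v$, the chain $\hat1,v,e,X$ is increasing. Only one chain from $\hat1$ to $X$ is increasing, so $v$ is unique.
\end{proof}

It remains to find configurations in which every orientation gives some plane two sinks.

\begin{example}\label{ex:paths}
Let $H$ be a graph with no cycle of length less than $5$. Take its vertices as points, its edges as lines, and the vertex sets of its two-edge paths as planes. Two nonadjacent vertices lie in at most one plane, so (C2) holds, and the middle vertex of a plane is an apex. After coning we have a configuration. The plane of a path $a,c,b$ has two sinks exactly when $c\to a$ and $c\to b$. So every plane has at most one sink if and only if every vertex is the tail of at most one edge of $H$. This is impossible when $H$ has more edges than vertices. The Petersen graph therefore gives a graded counterexample of rank $4$.
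\end{example}

To make the lattice relatively complemented we use larger planes. By the density Hales--Jewett theorem \cite{FK}, there is an $N$ such that every set containing at least half of the words in $\{1,2,3,4\}^N$ contains a combinatorial line. A combinatorial line is a set of four words that are obtained from one word by setting a fixed nonempty set of positions equal to $1$, $2$, $3$ and $4$ in turn. Two words lie in at most one such set.

Put $d=4^N$, and let $G$ be a $d$-regular graph with no cycle of length less than $5$. For instance, take the incidence graph of the points and nonvertical lines of $\mathbb F_d^2$. Identify the neighborhood of each vertex $c$ with $\{1,2,3,4\}^N$, and call the combinatorial lines in it the \emph{quadruples at $c$}. Split each quadruple into two \emph{halves} of size two. Define $\mathcal C$ as follows.
\begin{itemize}
\item The points are the vertices of $G$ and a new point $o$.
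\item The lines are the edges of $G$, the halves of the quadruples, and the pairs $\{o,v\}$.
\item The planes are the sets $\{c\}\cup Q$, where $Q$ is a quadruple at $c$, and the sets $\{o\}\cup e$, where $e$ is a line not containing $o$.
\end{itemize}

Two planes of the first kind with the same $c$ share $c$ and at most one neighbor of $c$. The closed neighborhoods of distinct vertices $c$ and $c'$ meet in at most one vertex or in the edge $\{c,c'\}$. A plane $\{o\}\cup e$ meets any other plane in a subset of $e$ or in a subset of a line $\{o,v\}$. So (C2) holds. The apexes are $c$ and $o$.

Two vertices have at most one common neighbor, so they lie in at most one quadruple. Also $G$ has no triangles. Hence the lines of $\{c\}\cup Q$ are exactly the four edges from $c$ to $Q$ and the two halves of $Q$.

In any orientation, some vertex $c$ is the tail of at least $d/2$ edges of $G$. The heads of these edges include a quadruple $Q$ at $c$. The heads of the two halves of $Q$ are then two sinks of $\{c\}\cup Q$. By Lemma \ref{lem:sink}, $L(\mathcal C)$ has no ascent system and its dual is not CL-shellable.

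A finite lattice with no three-element interval is relatively complemented \cite{Bj81}. We check the intervals of length $2$ in $L(\mathcal C)$.
\begin{itemize}
\item Those inside $F$ or inside $[\hat0,m]$ have at least two middle elements. This is because each line has two points, and each point of a plane, or of $V$, lies on at least two of its lines.
\item The interval $[A\cup\{\ast\},B]$, where $A,B\in\mathcal S$ and $A\lessdot B$, contains $A$ and $B\cup\{\ast\}$.
\item The interval $[\hat0,e]$ for a line $e$ contains $e\cup\{\ast\}$ and a plane through $o$.
\end{itemize}
So $L(\mathcal C)$ is relatively complemented.

Finally, $L(\mathcal C)\times\{0,1\}^{n-4}$ is graded of rank $n$, relatively complemented and comodernistic. It has $L(\mathcal C)$ as an interval, so it has no ascent system and its dual is not CL-shellable. \qed

\section{Proof of Theorem \ref{thm:np}}

We need a partial converse to Lemma \ref{lem:sink}.

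\begin{lemma}\label{lem:tree}
Let $\mathcal C$ be an oriented configuration in which every line has two points. Suppose that each plane $X$ has a point that can be reached from every point of $X$ by a directed path in $X$. Then $L(\mathcal C)$ has an integer labeling satisfying \textup{(E)}.
\end{lemma}

\begin{proof}
The interval $[\hat0,m]$ is comodernistic of height $3$, so it has such a labeling. By Lemma \ref{lem:glue} it is enough to label $F$.

In each plane $X$ choose a spanning tree directed toward the given point. List its lines as $e_1,\dots,e_r$, so that every initial segment is a subtree containing that point. For $j>1$, the head of $e_j$ lies on an earlier line of the list and its tail does not. With $K=|V|>r$, put
\begin{equation}\label{eq:labels}
\lambda(v,\hat1)=K,\quad
\lambda(e,v)=\begin{cases}1&v=h(e),\\K&\text{otherwise,}\end{cases}\quad
\lambda(X,e)=\begin{cases}0&e=e_1,\\j&e=e_j,\ j>1,\\K&\text{otherwise.}\end{cases}
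\end{equation}
The only increasing chain of $[e,\hat1]$ passes through $h(e)$, and it has the smaller first label. The chain $X\lessdot e\lessdot v$ is increasing exactly when $e$ is the first line of the list through $v$. This gives (E) on $[X,v]$. An increasing chain of $[X,\hat1]$ has the form $X\lessdot e\lessdot h(e)\lessdot\hat1$, and such a chain is increasing exactly when $e=e_1$. This gives (E) on $[X,\hat1]$.
\end{proof}

Both problems are in NP. One guesses the labels and their order, and for fixed $n$ there are only polynomially many chains to check.

For hardness we reduce from 3-SAT. Let $\Phi$ be a formula in which each clause has three literals on distinct variables. The points of $\mathcal C$ are all literals $\ell$, the clauses $C$, and a point $C_\ell$ for each literal $\ell$ of each clause $C$. The lines are
\[
\{\ell,\neg\ell\},\qquad\{\ell,C_\ell\},\qquad\{C_\ell,C\},
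\]
together with the line $f_C=\{C_p,C_q\}$ for each clause $C=p\vee q\vee r$. The planes are
\[
X_C=\{C,C_p,C_q,C_r\},\qquad\{C,C_\ell,\ell\},\qquad\{C_\ell,\ell,\neg\ell\}.
\]
Their apexes are $C$, $C_\ell$ and $\ell$ respectively. A pair of noncollinear points lies in at most one plane. Each three-point plane contains such a pair, and the planes $X_C$ are pairwise disjoint. So (C2) holds, and after coning we have a configuration. The lattice $L(\mathcal C)$ can be built in polynomial time.

Suppose $L(\mathcal C)$ has an ascent system, and take the orientation of Lemma \ref{lem:sink}. Declare $\ell$ true if $\neg\ell\to\ell$. Consider a clause $C=p\vee q\vee r$. If $C$ were the tail of all three lines $\{C,C_\ell\}$, then $C_r$ and $h(f_C)$ would be two sinks of $X_C$. So $C_\ell\to C$ for some literal $\ell$ of $C$. Then $C$ is the only sink of $\{C,C_\ell,\ell\}$, so $\ell\to C_\ell$. Then $C_\ell$ is the only sink of $\{C_\ell,\ell,\neg\ell\}$, so $\neg\ell\to\ell$. Thus $\Phi$ is satisfied.

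Conversely, take a satisfying assignment. Direct each line $\{\ell,\neg\ell\}$ toward its true literal. Put $\ell\to C_\ell\to C$ if $\ell$ is true, and $C\to C_\ell\to\ell$ if $\ell$ is false. Every three-point plane is now a directed path. Consider $X_C$.
\begin{itemize}
\item If $p$ or $q$ is true, direct $f_C$ toward a point $C_\ell$ with $\ell$ true. Every point of $X_C$ then reaches $C$ if $r$ is true, and reaches $C_r$ if $r$ is false.
\item If $p$ and $q$ are false, then $r$ is true. Direct $f_C$ either way. Every point of $X_C$ reaches $h(f_C)$.
\end{itemize}
Direct the lines added by coning arbitrarily. By Lemma \ref{lem:tree}, $L(\mathcal C)$ has an integer labeling satisfying (E).

Hence $L(\mathcal C)\times\{0,1\}^{n-4}$ has an integer EL-labeling if $\Phi$ is satisfiable, and has no EL-labeling of any kind otherwise. \qed

\section{Proof of Theorem \ref{thm:labels}}

Let $H$ be a $5$-cycle with two pendant edges $\{z_1,s_1\}$ and $\{z_2,s_2\}$, where $s_1$ and $s_2$ are nonadjacent vertices of the cycle. Start with the points, lines and planes of $H$ from Example \ref{ex:paths}. Add three points $z_0,u_1,u_2$, the lines
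\[
y=\{z_0,z_1,z_2\},\qquad\{z_0,u_i\},\qquad\{u_i,z_i\}\qquad(i=1,2),
\]
and the planes
\[
X_i=\{z_0,z_1,z_2,u_i,s_i\}\qquad(i=1,2).
\]
The lines of $X_i$ are $y$, $\{z_0,u_i\}$, $\{u_i,z_i\}$ and $g_i=\{z_i,s_i\}$, and $z_i$ is an apex. We have $X_1\cap X_2=y$. In $H$, the vertex $z_{3-i}$ is at distance at least $3$ from both $z_i$ and $s_i$. So a plane of $H$ meets $y$ in at most one point, and meets $X_i$ in at most one point or in $g_i$. After coning we obtain a configuration $\mathcal C$.

Suppose $\lambda$ is an EL-labeling of $L(\mathcal C)$ with totally ordered labels, and take the orientation of Lemma \ref{lem:sink}. Each vertex of $H$ is the tail of at most one edge of $H$. The five edges of the cycle use up its five vertices as tails, so $z_i\to s_i$. Then $s_i$ is a sink of $X_i$, and the increasing chain of $[X_i,\hat1]$ is $X_i\lessdot g_i\lessdot s_i\lessdot\hat1$. In particular $\lambda(X_i,g_i)\leq\lambda(X_i,y)$.

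If $X_i\lessdot y\lessdot z_i$ were increasing, it would lexicographically precede $X_i\lessdot g_i\lessdot z_i$. This would force $\lambda(X_i,y)=\lambda(X_i,g_i)$ and $\lambda(y,z_i)\leq\lambda(g_i,z_i)$, and both chains would be increasing. So $X_i\lessdot y\lessdot z_i$ is not increasing. On the other hand $X_i\lessdot y\lessdot z_{3-i}$ is increasing, because it is a three-element interval. As the labels are totally ordered, we get $\lambda(y,z_i)<\lambda(y,z_{3-i})$ for both $i=1$ and $i=2$. This is a contradiction.

Now we construct a labeling by a poset. Direct the $5$-cycle cyclically, put $z_0\to u_i\to z_i\to s_i$, and let $h(y)=z_0$. Direct the lines added by coning arbitrarily. Every plane of $H$ satisfies the hypothesis of Lemma \ref{lem:tree}. Label the edges of $F$ not incident with $y$ by \eqref{eq:labels}, using in $X_i$ the tree $z_0\to u_i\to z_i\to s_i$.

Adjoin four labels $a_1<b_1$ and $a_2<b_2$, all larger than the integers, with no other relations among them. Put
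\[
\lambda(y,z_0)=1,\qquad\lambda(y,z_i)=b_i,\qquad\lambda(X_i,y)=a_{3-i}\qquad(i=1,2).
\]
Then $[y,\hat1]$ satisfies (E), with increasing chain through $z_0$. The chain $X_i\lessdot y\lessdot v$ is increasing only for $v=z_{3-i}$, and in that case it is the whole interval $[X_i,v]$. In the intervals $[X_i,z_0]$, $[X_i,z_i]$ and $[X_i,\hat1]$, no chain through $y$ is increasing, and $\lambda(X_i,y)$ exceeds the labels of the other atoms. So the verification in Lemma \ref{lem:tree} applies to these intervals and to all the remaining ones. Thus $F$ satisfies (E), and Lemma \ref{lem:glue} extends the labeling to $L(\mathcal C)$. \qed

\section{Order Congruence Lattices and Other Examples}

The \emph{order congruence lattice} $\mathcal O(P)$ of a poset $P$ consists of the partitions of $P$ into the level sets of an order-preserving map $P\to\mathbb Z$, ordered by refinement. For $\pi\in\mathcal O(P)$ let $f_\pi$ be such a map. The meet of $\pi$ and $\sigma$ is their common refinement, as one sees by ordering the pairs $(f_\pi,f_\sigma)$ lexicographically.

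Schweig and Woodroofe \cite{SW} proved that $\mathcal O(P)$ is comodernistic. As in their work, our coatoms split off one block. The new point is that the blocks can be chosen coherently.

\begin{proposition}
For every nonempty poset $P$, the lattice $\mathcal O(P)$ is coherent. Hence it has an EL-labeling with labels in $\{1,\dots,|P|-1\}$.
\end{proposition}

\begin{proof}
Fix a linear order on the subsets of $P$ that extends inclusion. Let $\pi<\sigma$. Call a block $B$ of $\pi$ \emph{removable} if it is a proper subset and an upper set of a block $C$ of $\sigma$. Such a block exists: in any block of $\sigma$ that is not a block of $\pi$, take the block of $\pi$ on which $f_\pi$ is largest.

Let $B$ be the first removable block. Obtain $\mu=\mu(\pi,\sigma)$ from $\sigma$ by splitting $C$ into $B$ and $C\setminus B$. The map $2f_\sigma+\mathbf 1_B$ is order-preserving, so $\mu\in\mathcal O(P)$, and $\pi\leq\mu\lessdot\sigma$. If $\tau\in[\pi,\sigma]$ and $\tau\nleq\mu$, then $B$ lies properly in a block of $\tau$, and $\tau\wedge\mu$ splits only that block, into two parts. So $\tau\wedge\mu\lessdot\tau$, and $\mu$ is left-modular in $[\pi,\sigma]$.

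Now let $\pi\leq\pi'\leq\mu$. Then $B$ is a removable block of $\pi'$. Let $B'$ be any removable block of $\pi'$, and let $B''\subseteq B'$ be the block of $\pi$ on which $f_\pi$ is largest. It is an upper set of $B'$, so it is removable for $\pi$. In our order $B$ is no later than $B''$, which is no later than $B'$. Hence $\mu(\pi',\sigma)=\mu$. The height of $\mathcal O(P)$ is at most $|P|-1$, so Theorem \ref{thm:coherent} gives the labeling.
\end{proof}

\begin{remark}
In \cite[Proposition 5.1]{Li}, blocks are indexed in the order of their first elements in a linear extension, and a merge is labeled by the larger of the two indices. Let $P$ be the disjoint union of a point $z_1$ and a chain $z_2<z_3<z_4$. The interval above $z_1z_4\,|\,z_2\,|\,z_3$ has two maximal chains, and both receive the labels $3,2$. So that labeling is not an EL-labeling.
\end{remark}

We end with four more families. The first three are known to be EL-shellable; see \cite{Bj80,Liu} and, for subgroup lattices, \cite{Wood}. For the fourth, Goh, Hamdan and Saks \cite{GHS} deduced EL-shellability from Li's statement, and the proposition restores their conclusion.

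\begin{proposition}
The following lattices are coherent:
\begin{enumerate}
\item lower semimodular lattices;
\item lattices with a maximal chain of left-modular elements;
\item subgroup lattices of finite solvable groups;
\item the lattice of arithmetic progressions in $\{1,\dots,n\}$, including the empty one, ordered by inclusion.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Every coatom of every interval is left-modular by Lemma \ref{lem:coatom}. Fix a linear order on the lattice, and let $\mu(x,y)$ be the first coatom of $[x,y]$.

(2) Let $m_0\lessdot\dots\lessdot m_n$ be the chain. The distinct elements $x\vee(m_i\wedge y)$ form a maximal chain of left-modular elements of $[x,y]$ \cite{Liu,MT}. Let $\mu(x,y)=x\vee(m_i\wedge y)$, where $i$ is largest such that this element is not $y$. Replacing $x$ by $x'\in[x,\mu(x,y)]$ changes neither $i$ nor this element.

(3) For each subgroup $Y$ fix a chief series $1=N_0<\dots<N_r=Y$. For $X<Y$ let $i$ be largest with $XN_i\neq Y$, and put $\mu(X,Y)=XN_i$. Coherence follows as in (2).

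Suppose $XN_i\leq K<Y$. Since $N_{i+1}/N_i$ is abelian, $K\cap N_{i+1}$ is normal in $KN_{i+1}=Y$, so it equals $N_i$. Dedekind's identity gives $K=X(K\cap N_{i+1})=XN_i$. Thus $XN_i$ is a coatom of $[X,Y]$. For $X\leq A\leq B\leq Y$, the same identity gives
\[
(A\vee XN_i)\cap B=AN_i\cap B=A(N_i\cap B)\leq A\vee(XN_i\cap B).
\]
The reverse inclusion always holds, so $XN_i$ is left-modular in $[X,Y]$.

(4) Let $x<y$. If $\max y\notin x$, put $\mu(x,y)=y\setminus\{\max y\}$. If $\max y\in x$ and $\min y\notin x$, put $\mu(x,y)=y\setminus\{\min y\}$. Both are left-modular by Lemma \ref{lem:coatom}, since deleting an endpoint from a progression leaves a progression. If $x$ contains both endpoints of $y$, then $[x,y]$ is dual to an interval in a lattice of divisors. It is therefore distributive, and we choose $\mu(x,y)$ as in (1). In each case, every $x'\in[x,\mu(x,y)]$ falls under the same case and receives the same coatom.
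\end{proof}

\end{document}
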